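\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\fg}{\mathcal{G}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\DeclareMathOperator{\tp}{top}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The chromatic number of generalized Kneser graphs in the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many $2$-intersecting families are needed to cover all $k$-subsets of an $n$-set whenever $n\ge Ck$, where $C$ is an absolute constant. The answer is the least number of edges in an $n$-vertex graph with no independent $k$-set. Frankl proved this in 1985 for $n$ exponentially large in $k$. The formula fails for $n=3k-4$, so our range is optimal up to the value of $C$. For $s$-intersecting families with any fixed $s\ge2$, we prove the corresponding formula asymptotically for all $k=o(n)$.
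\end{abstract}

\section{Introduction}
We write $[n]:=\{1,\ldots,n\}$, and denote by $2^X$ and $\binom Xk$ the families of all subsets and of all $k$-subsets of $X$. A family $\ff$ is an {\it up-set} if it is closed under taking supersets. It is {\it $s$-intersecting} if $|A\cap B|\ge s$ for all $A,B\in\ff$, including $A=B$, and {\it intersecting} if this holds with $s=1$. We put $\ff[X]:=\{F\in\ff: F\subset X\}$. A {\it cover} of $\ff$ is a set that meets all its members, and $\tau(\ff)$ is the least size of a cover.

The {\it generalized Kneser graph} has vertex set $\binom{[n]}k$, and two sets are adjacent in it if they share fewer than $s$ elements. Its chromatic number $\chi(n,k,s)$ is the least number of $s$-intersecting families whose union is $\binom{[n]}k$. For $s=1$ this is the subject of Kneser's conjecture, and Lov\'asz \cite{Lov} showed that $\chi(n,k,1)=n-2k+2$ for $n\ge 2k$. For $s\ge2$, the topological method gives a lower bound that is still linear in $n$ \cite{Dan}, while the true order is $n^s$ when $k$ is fixed.

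Call a color {\it trivial} if all its sets contain a common $s$-set. The number of trivial colors needed is the {\it Tur\'an number} $T(n,k,s)$, that is, the least number of edges in an $s$-uniform hypergraph on $[n]$ with no independent $k$-set. Hence $\chi(n,k,s)\le T(n,k,s)$. By Tur\'an's theorem, for $s=2$ the best choice is a union of $k-1$ disjoint cliques of nearly equal sizes, so
\begin{equation}\label{eqturan}
T(n,k,2)=an-\binom{a+1}2(k-1),\qquad\text{where } a=\Big\lfloor\frac n{k-1}\Big\rfloor .
\end{equation}

Frankl \cite{Fr} conjectured that $\chi(n,k,s)=T(n,k,s)$ if $s\ge2$ and $n$ is large in terms of $k$ (see also \cite{AH}). Tort \cite{Tort} had settled the case $s=2$, $k=3$. The main general results are the following.

\begin{thm}[Frankl \cite{Fr}; Frankl and F\"uredi \cite{FF}]\label{thmold}
Fix $k>s\ge2$. Then $\chi(n,k,2)=T(n,k,2)$ for all large $n$, and $\chi(n,k,s)=(1-o(1))T(n,k,s)$ as $n\to\infty$.
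\end{thm}

The threshold for $n$ in Frankl's theorem is exponential in $k$, and we know of no subexponential one. Thus, even in the first case beyond Kneser's conjecture, the chromatic number was unknown for $k\gg\log n$.

\begin{prob}\label{prob1}
Let $n_0(k)$ be the least integer such that $\chi(n,k,2)=T(n,k,2)$ for all $n\ge n_0(k)$. How fast does $n_0(k)$ grow?
\end{prob}

We show that the growth is linear. This follows from a version of Tur\'an's theorem in which every edge is replaced by an arbitrary $2$-intersecting family.

\begin{thm}\label{thmmain}
There is $a_0$ such that the following holds for all integers $a\ge a_0$, $n\ge1$ and $m\ge0$. If $\ff_1,\ldots,\ff_m\subset2^{[n]}$ are $2$-intersecting, then some set $I\subset[n]$ with
$$|I|\ge (an-m)\Big/\binom{a+1}2$$
contains no member of any $\ff_j$.
\end{thm}

\begin{cor}\label{cormain}
We have $\chi(n,k,2)=T(n,k,2)$ for all $k\ge2$ and $n\ge a_0k$. Moreover, $3k-3\le n_0(k)\le a_0k$ for $k\ge3$.
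\end{cor}
\begin{proof}
Take $a$ as in \eqref{eqturan}. If $m<T(n,k,2)$, then Theorem~\ref{thmmain} gives $|I|>k-1$, and the $k$-subsets of $I$ are uncolored. The lower bound on $n_0(k)$ is Proposition~\ref{propcon} below.
\end{proof}

We also extend the second part of Theorem~\ref{thmold} from fixed $k$ to all $k=o(n)$.

\begin{thm}\label{thmasym}
Fix $s\ge2$. If $k=k(n)\ge s$ and $n/k\to\infty$, then $\chi(n,k,s)=(1-o(1))T(n,k,s)$.
\end{thm}

Our constant $a_0$ is very large, and we do not know whether $n_0(k)=3k-3$. We also do not settle the exact form of Frankl's conjecture for $s\ge3$.

The plan of the proof comes from the work of Kiselev and Kupavskii \cite{KK} on trivial colors in ordinary Kneser graphs (see also \cite{IK}). They split each color into a part that is accounted for by the edges of a graph and a remainder. Tur\'an's theorem supplies independent sets of the graph, and the remainders are shown to contain only a small share of them. Their estimate of this share needs $n$ to be at least quadratic in $k$. In the linear range the remainders can no longer be ignored. We destroy them by deleting elements, in the manner of Spencer \cite{Sp}, and pay for the deletions with the sets that a non-trivial color fails to cover. A similar trade-off underlies the stability results for a single family in \cite{EKL}. To get an exact answer, we have to choose the graph and the distribution on its independent sets together, since each depends on the other.

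Section~\ref{sec2} contains the coloring that beats the Tur\'an number for small $n$. Theorem~\ref{thmasym} is proved in Section~\ref{sec3}, and Theorem~\ref{thmmain} in Section~\ref{sec4}.

\section{Upper bound construction}\label{sec2}
\begin{prop}\label{propcon}
If $2k-1\le n\le3k-4$, then $\chi(n,k,2)\le3(n-2k+2)<T(n,k,2)$.
\end{prop}
\begin{proof}
Put $r:=n-2k+2$ and $j:=k-r$, so that $1\le r\le k-2$. Split $[n]$ into $r-1$ triples and a set $X$ of size $2j+1$. Use a trivial color for each of the $3(r-1)$ pairs inside the triples. A $k$-set that is still uncolored has at least $j+1$ elements in $X$. Fix distinct $x,y\in X$. Such a $k$-set belongs to one of the families
$$\{F:|F\cap (X\setminus\{x\})|>j\},\quad\{F:|F\cap (X\setminus\{y\})|>j\},\quad\{F:x,y\in F\},$$
and each of them is $2$-intersecting. We have used $3r$ colors, while \eqref{eqturan} gives $T(n,k,2)=2r+k-1>3r$.
\end{proof}

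\section{A weaker lower bound}\label{sec3}
We first bound the cost of deletions, in the generality needed for both theorems. Let $0<p\le1/4$. Suppose that the ground set is partitioned into parts of two kinds: single points, and {\it blocks} with at least $3/p$ elements. Take each single point with probability $p$, and take from each block a uniformly random subset of a prescribed size, $1$ or $2$. All choices are independent. We call the resulting set a {\it $p$-sample}. Without blocks, it is the usual $p$-random set.

\begin{lemma}\label{lemtail}
Let $S$ be a $p$-sample, let $\ff$ be an intersecting up-set, and let $\fg\subset\ff$. Put $\gamma:=\Pb(\fg[S]\ne\varnothing)$. Then
$$\E\,\tau(\fg[S])\le2\gamma\log_2(2/\gamma)\le4\sqrt\gamma,$$
where the middle expression is read as $0$ if $\gamma=0$.
\end{lemma}
\begin{proof}
We use Talagrand's induction method \cite{Ta1}. Let $Z$ be the union of two independent copies of $S$. For a non-empty family $\dd$, let $d(S,\dd)$ be the minimum, over $Y\in\dd$, of the number of parts $B$ with $S\cap B\not\subset Y$. We show by induction on the number of parts that
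\begin{equation}\label{eqtal}
\E\,2^{d(S,\dd)}\cdot\Pb(Z\in\dd)\le1 .
\end{equation}
This is clear if there are no parts. Otherwise fix a part $B$. For $y\subset B$, put
$$\dd_y:=\{Y\setminus B:Y\in\dd,\ Y\cap B=y\},\qquad g(y):=\Pb(Z\setminus B\in\dd_y).$$
We may assume that $G:=\max_y g(y)>0$. For $x\subset B$, let $h(x)$ be the larger of $G/2$ and $\max_{y\supset x}g(y)$. If $S\cap B=x$, then $d(S,\dd)\le d(S\setminus B,\dd_y)+1$ for each non-empty $\dd_y$, and the $+1$ can be dropped if $y\supset x$. By induction, the conditional expectation of $2^{d(S,\dd)}$ is therefore at most $1/h(x)$. We also have $g(x_1\cup x_2)\le\min\{h(x_1),h(x_2)\}$.

Hence the left-hand side of \eqref{eqtal} is at most $\E[\min\{h_1,h_2\}/h_0]$, where $h_0,h_1,h_2$ are independent copies of $h(S\cap B)\in[G/2,G]$. Condition on their sorted values $b_1\le b_2\le b_3$, and put $r:=b_2/b_1\in[1,2]$. By symmetry, the conditional expectation equals
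$$\frac13\Big(\frac{b_2}{b_1}+\frac{b_1}{b_2}+\frac{b_1}{b_3}\Big)\le\frac13\Big(r+\frac2r\Big)\le1 .$$
This proves \eqref{eqtal}.

The set $Z$ contains each single point with probability at most $1/2$. It meets each block in at most $4$ elements, in a way that is invariant under permutations of the block. So two copies of $Z$ can be coupled to be disjoint, which gives $\Pb(Z\in\ff)\le1/2$. Let $\dd$ be the complement of $\ff$. For $Y\in\dd$, the set $S\setminus Y$ is a cover of $\ff[S]$, and thus $\tau(\fg[S])\le2d(S,\dd)$. By \eqref{eqtal}, $\E\,2^{\tau(\fg[S])/2}\le2$. Conditioned on $\fg[S]\neq\varnothing$, this expectation is at most $2/\gamma$, and Jensen's inequality gives the first bound. The second holds for all $\gamma\in[0,1]$.
\end{proof}

For a family $\ff$ and a set $e$, define the {\it remainder} $\ff^e:=\{F\in\ff:e\not\subset F\}$. To find a small remainder, we use the following theorem. Here $\mu_q$ denotes the distribution of a $q$-random set.

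\begin{thm}[Friedgut \cite{Fri}]\label{thmfri}
For $0<q<1/(s+1)$ there is $c=c(s,q)$ with the following property. If $\ff\subset2^{[n]}$ is $s$-intersecting and $\mu_q(\ff)\ge q^s-\delta$, then $\mu_q(\ff\triangle\{F:e\subset F\})\le c\delta$ for some $s$-set $e$.
\end{thm}

We pass from constant $q$ to small $p$ as in \cite{DF,EKL}.

\begin{lemma}\label{lemsplit}
Let $n\ge s\ge2$ and $q:=1/(s+2)$. There is $\theta=\theta(s)<1$ such that every $s$-intersecting up-set $\ff\subset 2^{[n]}$ has an $s$-set $e$ with the following property. If $j\ge1$ is an integer, $p=q^j$ and $S$ is $p$-random, then $\E\,\tau(\ff^e[S])=O_s(j\theta^jp^s)$.
\end{lemma}
\begin{proof}
Choose $\theta<1$ with $c(1-\theta)\le\theta q^s$, and let $X$ be $q$-random. We claim that $\Pb(\ff^e[X]\ne\varnothing)\le\theta q^s$ for some $e$. If $\mu_q(\ff)\le\theta q^s$, then any $e$ works. Otherwise, take $e$ from Theorem~\ref{thmfri}, and let $X'$ be distributed as $X$ conditioned on $e\subset X$. Then $\Pb(X'\notin\ff)\le c(1-\theta)$. Couple $X$ and $X'$ so that $X\cap X'\subset e$. A member of $\ff^e[X]$ meets $X'$ in fewer than $s$ elements, so its existence forces $X'\notin\ff$. This proves the claim.

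Since $S$ is the intersection of $j$ independent copies of $X$, we get $\Pb(\ff^e[S]\ne\varnothing)\le\theta^jp^s$. Now apply Lemma~\ref{lemtail}.
\end{proof}

We also need to know how Tur\'an numbers scale.

\begin{lemma}\label{lemscale}
Fix $s\ge2$ and put $\phi(n,k):=T(n,k,s)k^{s-1}/n^s$. Suppose that $n/k\to\infty$, and that $k\ge s$ is either constant or tends to infinity. Then $\phi(n,k)$ has a positive finite limit, which depends only on $s$ and $\lim k$.
\end{lemma}
\begin{proof}
A union of $\lfloor (k-1)/(s-1)\rfloor$ disjoint complete hypergraphs shows that $\phi=O_s(1)$. Deleting a vertex from each edge inside a $p$-random set gives $np-T(n,k,s)p^s<k$ \cite{Sp}. With $p=2k/n$, this says that $\phi>2^{-s}$. For constant $k$, the ratio $T(n,k,s)/\binom ns$ is non-decreasing in $n$ by averaging \cite{KNS}, so the limit exists.

Let $c$ be the lower limit of $\phi$ as both $k$ and $n/k$ tend to infinity. Fix a small $\delta>0$. Take $\kappa\ge1/\delta$ and $v\ge\delta^{-s}\kappa$ with $\phi(v,\kappa)\le c+\delta$, and a hypergraph attaining $T(v,\kappa,s)$. Split its vertices into $g:=\lceil\delta\kappa\rceil$ groups of size at most $2v/(\delta\kappa)$. Replace each vertex by $b$ twins and each edge by the corresponding $b^s$ edges. Then add all $s$-sets that lie in one group and contain two twins. There are at most $vb^2(2vb/(\delta\kappa))^{s-2}$ of these, so the total number of edges is at most $(c+O_s(\delta))(vb)^s/\kappa^{s-1}$.

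In each group, an independent set has either fewer than $s$ vertices or no two twins. Its size is thus less than $\kappa':=\kappa+sg\le(1+2s\delta)\kappa$. Take $z:=\lfloor k/\kappa'\rfloor$ disjoint copies of this hypergraph with $b:=\lceil n/(vz)\rceil$. The result has at least $n$ vertices and no independent $k$-set. Hence $\phi(n,k)\le c+O_s(\delta)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmasym}]
Passing to a subsequence, assume that $k$ is constant or tends to infinity, and let $c$ be the limit from Lemma~\ref{lemscale}. Let $\ff_1,\ldots,\ff_m$ be the up-sets generated by the colors of an optimal coloring, so that $m=O(n^s/k^{s-1})$. Take $e_i$ for $\ff_i$ from Lemma~\ref{lemsplit}. Choose $p=q^j$ so that $L:=pn/k$ tends to infinity slowly enough to have $L^{s-1}j\theta^j\to0$.

Let $S$ be $p$-random. Obtain $S'$ from it by deleting a smallest cover of each $\ff_i^{e_i}[S]$. The expected number of deleted elements is $O(mj\theta^jp^s)=o(Lk)$, so $|S'|=(1+o(1))Lk$ with probability $1-o(1)$. Every $k$-subset of $S'$ lies in some $\ff_i$ but not in $\ff_i^{e_i}$, and so it contains $e_i$. Thus $S$ contains at least $T(|S'|,k,s)$ of the sets $e_i$. Taking expectations and using Lemma~\ref{lemscale}, we get $mp^s\ge(c-o(1))L^sk$. This means that $m\ge(c-o(1))n^s/k^{s-1}=(1-o(1))T(n,k,s)$.
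\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{sec4}
We may assume that all $\ff_j$ are up-sets. In this section $a$ is sufficiently large, and
$$w:=\binom{a+1}2^{-1},\qquad p:=\frac{(\ln a)^2}a,\qquad\eps:=a^{-20}.$$
Give the elements of $[n]$ independent labels, uniform in $[0,1]$, and order the elements by increasing label. Let $W$ be the set of elements with label at most $p$. For a set $K$, let $\tp(K)$ consist of its first two elements. We have $a-1\ge3/p$, and
\begin{equation}\label{eqsmall}
(1-p)^{a/4}\le\eps,\qquad\Pb(|Z\cap W|\le2)\le\eps\quad\text{for every fixed $Z$ with } |Z|\ge a.
\end{equation}

We start with a stability version of the Caro--Wei proof of Tur\'an's theorem \cite{Caro,Wei}. A {\it Tur\'an component} of a multigraph is a component $K$ that is a simple complete graph on $a$ or $a+1$ vertices. For both sizes,
\begin{equation}\label{eqone}
w\Big(a|K|-\binom{|K|}2\Big)=1.
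\end{equation}

\begin{lemma}\label{lemgraph}
Consider a loopless multigraph on $R\subset[n]$ with $h$ edges and no Tur\'an components. Scan $R$ in order, accepting a vertex if none of its neighbors has been accepted. Let $J$ be the set of accepted vertices that lie in $W$ and have at most one earlier neighbor. Then
$$\E|J|\ge w(a|R|-h)+a^{-8}(|R|+2h).$$
\end{lemma}
\begin{proof}
Let $d_v$ be the degree of $v$, counted with multiplicity, and put $\Delta_v:=\Pb(v\in J)-w(a-d_v/2)$. We have to show that $\sum_v\Delta_v\ge a^{-8}\sum_v(d_v+1)$.

Suppose that $v$ has at most $y$ distinct neighbors, where $y\ge a/4$. Then $v$ lies in $W$ and precedes all its neighbors with probability at least
\begin{equation}\label{eqcw}
\int_0^p(1-x)^y\,dx\ge\frac1{y+1}-\eps,
\end{equation}
and in this case $v\in J$. We also use the identity
\begin{equation}\label{eqid}
\frac1{d+1}-w\Big(a-\frac d2\Big)=\frac{(d-a)(d-a+1)}{a(a+1)(d+1)}.
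\end{equation}
Call $v$ {\it plain} if $d_v\in\{a-1,a\}$ and $v$ lies on no multiple edge. For plain $v$, we get $\Delta_v\ge-\eps$. Let $X$ consist of the vertices that are not plain, together with the ends of all induced three-vertex paths whose two ends are plain. We claim that
\begin{equation}\label{eqX}
\Delta_v\ge a^{-5}(d_v+1)\qquad\text{for all }v\in X.
\end{equation}
Write $d=d_v$. There are four cases.
\begin{itemize}
\item If $d<a/4$, then \eqref{eqcw} with $y=a/4$ gives $\Pb(v\in J)\ge3/a$, so $\Delta_v\ge1/a$.
\item If $d\ge a/4$ and $d\notin\{a-1,a\}$, then $(d-a)(d-a+1)\ge2(d+1)^2/(a+2)^2$. Now use \eqref{eqcw} with $y=d$, and \eqref{eqid}.
\item If $d\in\{a-1,a\}$ and $v$ lies on a multiple edge, then \eqref{eqcw} with $y=d-1$ gives $\Delta_v\ge\frac1{d(d+1)}-\eps$.
\item Let $v''v'v$ be an induced path with $v''$ and $v$ plain. Let $Z$ be the union of the closed neighborhoods of $v''$ and $v$, so that $a\le|Z|\le2a+2$. With probability at least $(2a+2)^{-3}-\eps$, the first three elements of $Z$ are $v'',v',v$, in this order, and they lie in $W$. Then $v''$ is accepted, $v'$ is not, and $v\in J$. This event is disjoint from the one in \eqref{eqcw}, so $\Delta_v\ge(2a+2)^{-3}-2\eps$.
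\end{itemize}

Next, every $v\in R\setminus X$ is joined to $X$ by an edge, or by a two-edge path with a plain middle vertex. Indeed, suppose that no neighbor of $v$ is in $X$, so that $v$ and all its neighbors are plain. Its neighbors are then pairwise adjacent, by the definition of $X$. Since the component of $v$ is not a Tur\'an component, some vertex is at distance $2$ from $v$. That vertex is not plain, because $v\notin X$.

In this way each $x\in X$ is joined to at most $ad_x$ vertices of $R\setminus X$, each of degree at most $a$. Hence $\sum_{v\in R}(d_v+1)\le2a^2\sum_{x\in X}(d_x+1)$. Together with \eqref{eqX}, this gives $\sum_v\Delta_v\ge(a^{-7}/2-\eps)\sum_v(d_v+1)$, which suffices.
\end{proof}

The next theorem splits a color into one edge and a remainder. Its first part says that the cost of the remainder is a tiny fraction of the loss on the edge.

\begin{thm}\label{thmkey}
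Let $S$ be a $p$-sample on $[n]$ in which each block has at least $a$ elements and contributes two of them. Let $\ff$ be a $2$-intersecting up-set. For a pair $e$, put $\beta(e):=\Pb(S\in\ff\mid e\subset S)$, and call $e$ a {\rm kernel} of $\ff$ if $\beta(e)\ge\sqrt p$.
\begin{itemize}
\item[(i)] If $e$ is a kernel, then $\E\,\tau(\ff^e[S])\le\eps(1-\beta(e))$.
\item[(ii)] If $\ff$ has no kernel, then $\E\,\tau(\ff[S])\le w$.
\end{itemize}
\end{thm}

We postpone the proof and first deduce Theorem~\ref{thmmain}. The set $W$ occasionally misses a Tur\'an component, and there is no surplus to pay for this. So we want the Tur\'an components to be blocks of the sample. But changing the sample may change the kernels. An extremal choice resolves this.

\medskip
{\bf Choice of the sample and of the graph.} A {\it frame} is a collection $\kk$ of pairwise disjoint subsets of $[n]$, each of size $a$ or $a+1$. It defines a $p$-sample
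$$S_\kk:=\Big(W\setminus\bigcup\kk\Big)\cup\bigcup_{K\in\kk}\tp(K).$$
Call $\kk$ {\it stable} if the pairs $e$ that lie inside its blocks can be given distinct indices $j(e)\in[m]$ so that $\Pb(S_\kk\in\ff_{j(e)}\mid e\subset S_\kk)\ge1/2$. The empty frame is stable. Fix a stable frame $\kk$ for which $u:=n-|\bigcup\kk|$ is smallest, and put $S:=S_\kk$.

For each $\ff_j$ that has a kernel with respect to $S$, choose one kernel $e_j$, taking $e_{j(e)}:=e$ for the pairs inside the blocks. Put $\fg_j:=\ff_j^{e_j}$ for these $j$, and $\fg_j:=\ff_j$ for the others. Let $H$ be the multigraph on $[n]$ with edges $e_j$. Let $\cc$ be the collection of the vertex sets of its Tur\'an components, and let $R:=[n]\setminus\bigcup\cc$. Let $h$ and $J$ be as in Lemma~\ref{lemgraph} for $H[R]$.

Each block of $\kk$ is a clique of $H$. So a Tur\'an component inside $\bigcup\kk$ is a union of blocks, and hence a single block. It follows that $|\cc\setminus\kk|\le u$.

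\medskip
{\bf Thinning the sample.} For a collection $\LL$ with $\cc\setminus\kk\subset\LL\subset\cc$, put
$$U_\LL:=J\cup\bigcup_{K\in\LL}\big(\tp(K)\cap W\big)\cup\bigcup_{K\in\cc\setminus\LL}\tp(K).$$
We have $U_\LL\subset S$. Indeed, a vertex of $U_\LL$ outside $\bigcup\kk$ lies in $W$. A vertex of $U_\LL$ in a block of $\kk$ has at most one earlier neighbor in $H$, so it is among the first two elements of that block.

For an edge $e_j\subset K\in\cc$, define its {\it loss} by
$$\ell_j:=\Pb\big(U_\LL\notin\ff_j\mid\tp(K)=e_j\big).$$
Call $K\in\cc$ {\it spoiled} if one of its edges has loss greater than $1/2$. Enlarging $\LL$ shrinks $U_\LL$, so it cannot decrease any loss. Start with $\LL=\cc\setminus\kk$, and keep adding spoiled components to $\LL$ while possible. Fix the final $\LL$, put $U:=U_\LL$, and let $b$ be the number of spoiled components. All spoiled components are in $\LL$, and all the added ones are still spoiled. Therefore
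\begin{equation}\label{eqL}
|\LL|\le u+b.
\end{equation}

\begin{cla}\label{claim}
We have $u\le|R|+(a+1)b$.
\end{cla}
\begin{proof}
Let $\kk'$ be the frame formed by the unspoiled members of $\cc$. Since all spoiled components are in $\LL$, the vertices of $U$ outside $\bigcup\kk'$ lie in $W$. Hence $U\subset S_{\kk'}$. For $e_j\subset K\in\kk'$, the event $e_j\subset S_{\kk'}$ is the event $\tp(K)=e_j$. Conditioned on it, $S_{\kk'}\in\ff_j$ has probability at least $1-\ell_j\ge1/2$. So $\kk'$ is stable. It leaves out at most $|R|+(a+1)b$ elements, and the claim follows from the minimality of $u$.
\end{proof}

{\bf Construction of $I$.} Start with $U$. For each $K\in\cc$, let $j$ be the unique index with $e_j=\tp(K)$. If $U\in\ff_j$, delete the second element of $K$ (if it is present). Then, for every $j\in[m]$, delete a smallest cover of $\fg_j[S]$. Let $I$ be what remains.

Suppose that $I$ contains some $F\in\ff_j$. Since $I\subset S$, we have $F\notin\fg_j$. So $\ff_j$ has a kernel and $e_j\subset F$. As $J$ is independent, $e_j=\tp(K)$ for some $K\in\cc$. But $F\subset U$ gives $U\in\ff_j$, so an element of $e_j$ was deleted, a contradiction. Thus $I$ contains no member of any $\ff_j$.

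It remains to estimate $\E|I|$. Each pair in $K\in\cc$ equals $\tp(K)$ with probability at least $w$. After the first round of deletions, the expected number of elements left in $K$ is therefore at least $1+w\sum_{e_j\subset K}\ell_j$ if $K\notin\LL$. If $K\in\LL$, the same bound holds after subtracting $2\eps$, by \eqref{eqsmall}. For the second round, Theorem~\ref{thmkey} bounds $\E\,\tau(\fg_j[S])$ by
\begin{itemize}
\item $w$, if $\ff_j$ has no kernel;
\item $\eps$, if $e_j$ lies in $R$ or in a member of $\LL$;
\item $\eps\ell_j$, if $e_j\subset K\in\cc\setminus\LL$. Here $K$ is a block of $\kk$ and $U\subset S$, so $1-\beta(e_j)\le\ell_j$.
\end{itemize}
We add up these bounds, using Lemma~\ref{lemgraph}, \eqref{eqone} and $2+\binom{a+1}2\le a^2$:
$$\E|I|\ge w(an-m)+a^{-8}|R|+(2a^{-8}-\eps)h+(w-\eps)\sum_{K\in\cc}\sum_{e_j\subset K}\ell_j-a^2\eps|\LL|.$$
The double sum is at least $b/2$. By \eqref{eqL} and Claim~\ref{claim},
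$$\E|I|-w(an-m)\ge a^{-8}|R|+a^{-3}b-a^{-18}\big(|R|+(a+2)b\big)\ge0.$$
So some outcome has $|I|\ge w(an-m)$, which proves Theorem~\ref{thmmain}.

\subsection{Proof of Theorem~\ref{thmkey}}
We find a kernel one element at a time. The next lemma combines Hoffman's eigenvalue argument, in the product form used in \cite{Fri}, with the standard exponential moment bound for the linear part of a Boolean function (cf.\ \cite{Ta2}).

\begin{lemma}\label{lemheavy}
Let $S$ be a $p$-sample, and let $\ff$ be an intersecting up-set with $\mu:=\Pb(S\in\ff)\ge16p^3$. Then some element $v$ satisfies
$$\Pb(S\in\ff\mid v\in S)\ge\frac\mu{22\,p\ln(1/\mu)}.$$
\end{lemma}
\begin{proof}
Put $\beta_v:=\Pb(S\in\ff\mid v\in S)$ and $\beta:=\max_v\beta_v$. We have $\beta\ge\mu$, since $\beta_v\ge\mu$ for a single point, and the average of $\beta_v$ over a block is $\mu$.

Couple $S$ with a disjoint copy $S'$, independently on each part. A single point goes to $S$ with probability $p$ and to $S'$ with probability $p$. In a block, we take a uniformly random ordered pair of disjoint subsets of the prescribed size $r$. The Markov operator of this coupling is a tensor product of self-adjoint operators, one for each part. Apart from the eigenvalue $1$ on constants, the factors have the following eigenvalues.
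\begin{itemize}
\item On mean-zero linear functions of the indicators of the events $v\in S$, the eigenvalue is $-p/(1-p)$ for a single point and $-r/(|B|-r)$ for a block $B$. Both lie in $[-2p,0]$.
\item For a block with $r=2$, the operator is the random walk on the Kneser graph of pairs in $B$. It has one more eigenvalue, $\binom{|B|-2}2^{-1}\in[0,p^2]$.
\end{itemize}
So on the orthogonal complement of the constant and linear functions, all eigenvalues of the product are at least $-8p^3$.

Let $f$ be the indicator of $\ff$. Let $g$ be its orthogonal projection onto the mean-zero linear functions, and put $\sigma^2:=\E g^2=\E fg$. Since $\ff$ is intersecting,
$$0=\E f(S)f(S')\ge\mu^2-2p\sigma^2-8p^3\mu,\qquad\text{and so}\qquad\sigma^2\ge\frac{\mu^2}{4p}.$$

Write $g=\sum_Bg_B$, where $g_B$ has mean zero and depends only on the part $B$. For a single point, $g_B=\E[f\mid S\cap B]-\mu$, so $|g_B|\le\beta$. For a block, $g_B=\sum_{v\in S\cap B}c_v$ with $\sum_{v\in B}c_v=0$, and
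$$\beta_v-\mu=\E[g\mid v\in S]=c_v\,\frac{|B|-r}{|B|-1}.$$
Hence $|c_v|\le2\beta$ and $|g_B|\le4\beta$. Put $\lambda:=1/(4\beta)$. By independence and the inequality $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E\exp(\lambda g)\le\exp(\lambda^2\sigma^2)$. On the other hand, Jensen's inequality on the event $S\in\ff$ gives $\E\exp(\lambda g)\ge\mu\exp(\lambda\sigma^2/\mu)$. As $\lambda\le1/(4\mu)$, we conclude that
$$\ln\frac1\mu\ge\lambda\sigma^2\Big(\frac1\mu-\lambda\Big)\ge\frac{3\lambda\sigma^2}{4\mu}\ge\frac{3\mu}{64\,p\beta}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmkey}]
(i) Put $t:=\lfloor1/p\rfloor$. Let $S_1,\ldots,S_t$ be independent sets, each distributed as $S$ conditioned on $e\subset S$. We generate $S$, independently on each part, so that $S\cap S_i\subset e$ for all $i$.

A single point in $e$ is taken with probability $p$. A single point outside $e$ is missed by all the $S_i$ with probability $(1-p)^t\ge1/4\ge p$. We take it only in that case, with the conditional probability that makes its overall probability equal to $p$. In a block $B$, we first choose $S\cap B\cap e$ with the correct distribution, independently of the $S_i$. We then choose the remaining elements of $S\cap B$ uniformly from $B\setminus(S_1\cup\ldots\cup S_t)$, which has at least $a-2t\ge2$ elements. By symmetry under permutations of $B\setminus e$, the pair $S\cap B$ is uniform.

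A member of $\ff^e[S]$ meets each $S_i$ in at most one element. If such a member exists, then none of the $S_i$ is in $\ff$. Thus $\Pb(\ff^e[S]\ne\varnothing)\le(1-\beta(e))^t$, and Lemma~\ref{lemtail} gives
$$\E\,\tau(\ff^e[S])\le4(1-\beta(e))^{t/2}\le4(1-\beta(e))\exp\big(-\sqrt p\,(t/2-1)\big)\le\eps(1-\beta(e)).$$
The last step holds because $t\sqrt p=(1+o(1))\sqrt a/\ln a$.

(ii) Put $\mu:=\Pb(S\in\ff)$, and suppose that $\mu\ge p^{2.4}$. Since $p$ is small, Lemma~\ref{lemheavy} gives an element $v$ with $\Pb(S\in\ff\mid v\in S)\ge p^{1.45}$. Conditioned on $v\in S$, the set $S\setminus\{v\}$ is a $p$-sample on $[n]\setminus\{v\}$. The family $\{F\setminus\{v\}:v\in F\in\ff\}$ is an intersecting up-set on this ground set. A second application of Lemma~\ref{lemheavy} gives an element $v'$ with $\beta(\{v,v'\})\ge\sqrt p$, contrary to the assumption. Hence $\mu<p^{2.4}$, and by Lemma~\ref{lemtail},
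$$\E\,\tau(\ff[S])\le2p^{2.4}\log_2(2p^{-2.4})\le a^{-2.3}\le w,$$
as required.
\end{proof}

\end{document}
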